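\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}

\title{The first bullet survives when fast bullets are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A gun fires once per second at independent random speeds, and colliding bullets destroy each other. The bullet problem asks whether, for continuous speeds, the first bullet has a positive chance of flying forever. We prove that it does when the speeds are bounded away from zero and their density decays regularly, at least like a fixed power, at the top of its support. The power is an absolute constant, and the rest of the density need only have an integrable logarithm. Examples include shifted exponential and half-normal speeds, and Pareto and Beta speeds with large exponent. The uniform distribution is not covered.
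\end{abstract}

\maketitle

\section{Introduction}

We study the \emph{bullet process} with unit delays. For each integer $i\ge0$, bullet $i$ leaves the origin at time $i$ and moves along $[0,\infty)$ at speed $v_i$. The speeds are i.i.d.\ and non-atomic, and two bullets that meet are both destroyed. Let $\theta(v)$ be the probability that bullet $0$ is never destroyed when $v_0$ is set to $v$. The \emph{critical velocity} is
\[
v_c:=\inf\{v:\theta(v)>0\}.
\]
The first bullet survives with positive probability exactly when $v_c$ lies strictly below the top of the support. Wilson's \emph{bullet problem} \cite{wilson} asks whether this happens for uniform speeds on $(0,1)$.

Survival is known when the speeds have suitable atoms. For uniform speeds on a finite set, the second fastest speed can survive \cite{dygert}, and symmetric three-speed ballistic annihilation has an exactly located transition \cite{HST}; see also \cite{ST}. An atom supplies bullets that shield the first one without destroying each other, and a continuous distribution has no such supply. For continuous speeds, Broutin and Marckert \cite{BM} found the law of the number of survivors among finitely many bullets. Meisel \cite{meisel} expressed $v_c$ through the \emph{potential survivors}, the bullets $n$ that survive when the gun stops after firing bullet $n$. We know of no published proof that the first bullet can survive for a non-atomic distribution.

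Our main result gives such a proof under a condition on the upper tail. Let the speeds lie in $[v_-,v_+]$, where $0<v_-<v_+\le\infty$, and suppose that
\[
w_i:=\frac{1/v_i-1/v_+}{1/v_--1/v_+}\in[0,1]
\]
has a density $f$. The fastest bullets correspond to $w=0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha$ with the following property. Suppose that
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $w^{-\alpha}f(w)$ is non-decreasing on $(0,w_0]$ for some $w_0\in(0,1)$;
\item $\log f$ is integrable on $[\epsilon,1]$ for every $\epsilon>0$.
\end{enumerate}
Then there is a speed $v<v_+$ such that bullet $n$, when given speed $v$, is a potential survivor with probability $O(n^{-20})$. Consequently $v_c<v_+$, and the first bullet survives with positive probability.
\end{theorem}

The theorem applies to speeds $1+X$ with $X$ exponential, gamma, half-normal or lognormal. It also applies to Pareto speeds with $\P(v_i>x)=x^{-q}$ for $x\ge1$, and to speeds $1+\operatorname{Beta}(p,q)$, whenever $q>\alpha+1$. If both ends of the support are thin, the transition is non-trivial on both sides.

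\begin{corollary}\label{cor:two}
If $f(w)$ and $f(1-w)$ both satisfy \textup{(A1)} and \textup{(A2)}, then $v_-<v_c<v_+$.
\end{corollary}

We use two results of Meisel \cite[Theorems 6 and 8]{meisel}:
\begin{enumerate}[label=(M\arabic*)]
\item if $\theta(v)=0$, then almost surely infinitely many potential survivors are faster than $v$;
\item almost surely, a surviving bullet also survives among bullets $0,\dots,n$ for all large $n$.
\end{enumerate}

\subsection{Definitions and Notation}

Exchanging time and distance turns bullet $i$ into a particle that starts at site $i$ with velocity $1/v_i$. An affine change of velocities does not affect who collides with whom \cite[Section 2]{ST}, so we give this particle velocity $w_i$. Write $\mu(dw)=f(w)\,dw$ and $F(w)=\mu[0,w]$. We discard null events, such as triple or simultaneous collisions.

A \emph{word} $U$ with $n\ge0$ letters is a list of velocities for particles at sites $1,\dots,n$, evolving in isolation. Its \emph{length} is $|U|=n+1$. With $s$ denoting time, its \emph{left wall} of slope $a$ is the line $x=as$, and its \emph{right wall} of slope $b$ is the line $x=|U|+bs$.

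Let $\pi_m(w)$ be the probability that a random word with $m$ letters never touches its right wall of slope $w$. This is non-decreasing in $w$, and it is the probability that bullet $m$ is a potential survivor when $w_m=w$.

A word is \emph{closed at $t$} if all its particles are destroyed by time $t$. For $a,b\in[0,1]$, let $\W_t(a,b)$ be the set of words $U$ that are closed at $t$, touch neither the left wall of slope $a$ nor the right wall of slope $b$, and satisfy $|U|\ge(a-b)t$. The last condition says that the walls do not cross before time $t$.

Fix an integer $N\ge2$ and put $u=\log N$ and $z=e^{-1/N}$. Words with $n$ letters are weighted by $z^{n+1}\mu^{\otimes n}$, and $\sum_U$ denotes integration against this weight. Let $W_t(a,b)$ be the weight of $\W_t(a,b)$, and set
\begin{gather*}
\varphi_t(a)=W_t(a,1),\qquad \psi_t(b)=W_t(0,b),\qquad E_t=W_t(0,1),\\
\lambda_t(w)=W_t(w,w),\qquad \Lambda_t(dw)=\lambda_t(w)\mu(dw),\qquad X_t(w)=\int_0^w\psi_t\,d\mu .
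\end{gather*}
A left wall of slope $0$ or a right wall of slope $1$ is never touched. We write $\P_{t,b}$ and $\E_{t,b}$ for the normalized weight on $\W_t(0,b)$, and sometimes omit $t$.

A \emph{tent} with \emph{sides} $a>b$ and \emph{height} $t$ is a word $aVb$ in which $V\in\W_t(a,b)$ and $|V|=(a-b)t$. Its outer particles collide at time $t$. We call $g=|V|$ its \emph{base}. Let $\T(dt,da,db)$ be the measure obtained by weighting tents by $\mu(da)\mu(db)$ times the weight of $V$, and define
\[
\gamma(dt,da,db)=W_t(b,a)\,\T(dt,da,db).
\]
The $t$-marginals of both measures are non-atomic.

\subsection{Application to the Bullet Problem}

In the terminology of \cite{meisel}, bullet $n$ threatens bullet $0$ if it destroys bullet $0$ when the gun stops at time $n$. Such a bullet is a potential survivor among bullets $1,\dots,n$. Theorem~\ref{thm:main} therefore makes the threat probabilities summable for a fast first bullet. This carries out, for our distributions, the strategy proposed in \cite[Section 1.2]{meisel}; a related Borel--Cantelli strategy appears in \cite{dygert}.

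We do not settle Wilson's uniform case. Its density does not vanish at the top speed, and its speeds are not bounded away from zero. Our constant $\alpha$ is very large, and we have not tried to optimize it.

\subsection{Proof Overview}

A long word that avoids a wall of small slope must keep closing up before its particles reach that wall. This requires tents whose bases are comparable to their heights, over many scales. We show that such tents are too rare.

The starting point is an exact factorization of $W_t(a,b)$, obtained by cutting words along a line that no trajectory crosses. It shows that each tent multiplies the weight $\lambda_t(w)$ for every $w$ between its sides. On the other hand, counting rotations gives $\int\lambda_t\,d\mu=O(\log N)$. Hence most tents have nearly equal sides. The same count, together with parity, bounds the total mass of $\gamma$ by $\frac12\log N$. A moment estimate then shows that words avoiding the wall have length at most about $N^{0.8}$ at time $N$. This lets us pass from scale $N$ to scale $N^2$ at the cost of a small decrease in the slope of the wall. The decreases are summable, and the thin tail starts the induction.

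Splitting a word at its last collision is an integrated form of Piasecki's closed equation for neighboring particles \cite{piasecki}. The factorization and the rotation count are in the spirit of Spitzer's lemma \cite{spitzer}. The bound $\frac12\log N$ also follows from the formula of Broutin and Marckert \cite{BM}. Giving up a little of a parameter at each scale is the usual sprinkling device of multiscale arguments.

\section{Proofs}

\subsection{Cutting words}

Splitting at the last collision, every non-empty word of $\W_T(c,d)$ is uniquely of the form
\begin{equation}\label{eq:split}
U'\,aVb\,U'',\qquad U'\in\W_t(c,a),\quad U''\in\W_t(b,d),
\end{equation}
where $aVb$ is a tent of height $t\le T$. Its length is $|U'|+g+|U''|$. If $c\le d$, every word of this form belongs to $\W_T(c,d)$.

A \emph{$c$-cut} of a closed word with $n$ letters is an index $j\in\{0,\dots,n\}$ such that the first $j$ trajectories lie weakly to the left of the line $x=j+cs$ and the others lie strictly to its right. The two parts are then closed words that do not interact.

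Let $\W^a_t(b)$ consist of the words $U\in\W_t(0,b)$ that have an $a$-cut $j$ with $|U|-j\ge(a-b)t$, and put $R_t(a,b)=\P_{t,b}(\W_t^a(b))$. Let $\Q_t(a)$ consist of the words closed at $t$ whose first $a$-cut is $j=n$. We weight these by $z^n\mu^{\otimes n}$, and write $Q_t(a)\ge1$ for their total weight.

\begin{lemma}\label{lem:cut}
The set $\W^a_t(b)$ is non-increasing in $a$, and equals $\W_t(0,b)$ when $a\le b$. Concatenation is a weight-preserving bijection from $\Q_t(a)\times\W_t(a,b)$ to $\W^a_t(b)$. Consequently
\begin{equation}\label{eq:factor}
Q_t(a)=\frac{E_t}{\varphi_t(a)},\qquad W_t(a,b)=R_t(a,b)\,\frac{\varphi_t(a)\psi_t(b)}{E_t},
\end{equation}
and $R_t(a,b)$ is non-increasing in $a$, non-decreasing in $b$, and equal to $1$ when $a\le b$.
\end{lemma}

\begin{proof}
We first show that if $c\le c'\le d$, then every word of $\W_T(c,d)$ has a $c'$-cut. This is clear for the empty word. Otherwise use \eqref{eq:split} and induct on the length. If $c'\le a$, then $U'$ has a $c'$-cut. Its line lies strictly to the left of the line of particle $a$, while all trajectories of $aVbU''$ lie weakly to the right of the latter. If $c'>a$, then $c'>b$ and $U''$ has a $c'$-cut. Its line lies weakly to the right of the line of particle $b$, while all trajectories of $U'aVb$ lie weakly to the left of the latter. In both cases we obtain a cut of the whole word.

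Thus $\W^a_t(b)=\W_t(0,b)$ for $a\le b$. If $j$ is an $a$-cut, the first $j$ letters form a word of $\W_t(0,a)$. That word has an $a'$-cut for each $a'<a$, which is also a cut of the whole word. This proves monotonicity in $a$.

Splitting a word of $\W^a_t(b)$ at its first $a$-cut gives a pair in $\Q_t(a)\times\W_t(a,b)$. Conversely, the two words of such a pair are separated by a line of slope $a$ that does not cross the right wall before time $t$. Their concatenation lies in $\W_t^a(b)$, and its first $a$-cut is at the junction. Hence $Q_t(a)W_t(a,b)=R_t(a,b)\psi_t(b)$, and the case $b=1$ identifies $Q_t(a)$. Finally, reverse all words and replace each $w$ by $1-w$. This exchanges the roles of the two walls in \eqref{eq:factor}, and gives monotonicity in $b$.
\end{proof}

By \eqref{eq:split} and \eqref{eq:factor}, for $c\le d$ the function $t\mapsto W_t(c,d)$ is continuous, starts from $z$, and satisfies
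\begin{equation}\label{eq:evol}
d\log W_t(c,d)=\int R_t(c,a)R_t(b,d)\,\gamma(dt,da,db).
\end{equation}
In particular $0\le d\log W_t(c,d)\le d\log E_t=\int\gamma$. Also, $d\log\lambda_t(w)$ is at least the $\gamma$-mass of the tents with $b\le w\le a$.

The \emph{reach} of $U\in\W_t(0,b)$ is
\[
Y_{t,b}(U)=\sup\{a\le1:U\in\W_t^a(b)\}.
\]
It is non-increasing in $t$, and $0\le Y_{t,b}(U)-b\le|U|/t$. If $U\in\W_t(a,b)$ and $U_0\in\Q_t(a)$, then a cut of $U$ with slope at least $a$ remains a cut of $U_0U$. Therefore
\begin{equation}\label{eq:prefix}
|U_0U|\ge|U|,\qquad Y_{t,b}(U_0U)\ge Y_{t,b}(U)\ge a .
\end{equation}

\subsection{Counting tents}

From now on $C$ denotes absolute constants. We set $\Lambda_t[b,a]=0$ if $a<b$.

\begin{lemma}\label{lem:cycle}
We have $\Lambda_\infty[0,1]\le2u$, $\int\gamma\le u/2$, and $\int e^{\Lambda_t[b,a]/2}\,\gamma\le4u$.
\end{lemma}

\begin{proof}
Repeat a word with $n$ letters periodically on $\mathbb Z$. The dynamics is well defined because velocities are bounded. If the word is $wU$ with $U\in\W_t(w,w)$, then its first letter is the only one to survive. At most one rotation of a given word has this property, so such words have probability at most $1/n$. Hence $\Lambda_t[0,1]\le\sum_n z^n/n\le2u$.

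Next fix $j\ge0$ and consider words $aVb\,U_0w_1U_1\cdots w_jU_j$. Here $aVb$ is a tent of some height $t$, we have $b<w_1<\dots<w_j<a$, and each $U_i$ is closed at $t$ and avoids the lines of its two cyclic neighbors. In the periodic system, the first letter is the left particle of the collision that leaves exactly $j$ particles per period. These words therefore also have probability at most $1/n$. By \eqref{eq:factor},
\[
W_t(b,w_1)\cdots W_t(w_j,a)=W_t(b,a)\prod_i\lambda_t(w_i).
\]
Thus $\int\Lambda_t[b,a]^j\,\gamma/j!\le\sum_nz^n/n\le2u$. Multiply by $2^{-j}$ and sum over $j$. For $j=0$ only even $n$ occur, and the bound improves to $-\frac12\log(1-z^2)\le u/2$.
\end{proof}

\begin{lemma}\label{lem:R}
For $b\le a$ we have $R_t(a,b)\le e^{1-\Lambda_t[b,a]}$.
\end{lemma}

\begin{proof}
Let $\Psi(w)<\infty$ be the weight of all words that avoid the right wall of slope $w$ up to time $t$. Splitting at the rightmost particle alive at time $t$ gives $\Psi(w)=\psi(w)+\int\Psi(a')W(a',w)\mu(da')$. By \eqref{eq:factor}, the function $h=\Psi/\psi$ satisfies
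\[
h(w)=1+\int h(a')R(a',w)\,\Lambda(da').
\]
So $h$ is non-decreasing, and $Z(w):=\int_b^wh\,d\Lambda$ satisfies $Z\le h$, whence $dZ\ge Z\,d\Lambda$. We may assume $\Lambda[b,a]\ge1$. At the point where $\Lambda[b,w]=1$ we have $Z(w)\ge h(b)$, so $Z(a)\ge h(b)e^{\Lambda[b,a]-1}$. The equation for $h$ also gives $h(b)\ge R(a,b)Z(a)$.
\end{proof}

\begin{lemma}\label{lem:front}
For all $t$, $w>0$ and $\eta>0$,
\[
\lambda_t(w)\ge\frac{\min(1,X_t(w))}{eF(w)},\qquad\quad \gamma\{(t,a,b):X_t(b)\le\eta\}\le C\eta u .
\]
\end{lemma}

\begin{proof}
Suppose $X_t(w)\le1$. The interiors of tents with right side $b$ and height at most $t$ belong to $\W_t(0,b)$, and $W_t(b,a)\le\psi_t(a)$. So \eqref{eq:evol} gives
\[
\log\frac{E_t}{\varphi_t(w)}\le\gamma\{\text{height}\le t,\ a<w\}\le X_t(w)^2\le1.
\]
Hence $\lambda_t(w)\ge\psi_t(w)/e\ge X_t(w)/(eF(w))$, since $\psi_t$ is non-decreasing. If $X_t(w)>1$, apply this at an earlier time at which $X(w)=1$.

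For the second claim, use Lemma~\ref{lem:cycle} to divide $[0,\infty)$ into at most $Cu$ intervals, on each of which $\int(1+\Lambda_t[b,a])\gamma\le1$. On one such interval $I$, starting at $s$, each $W_t(c,d)$ with $c\le d$ grows by a factor at most $e$. The interior of a tent with sides $a,b$ and height in $I$ either lies in $\W_s(a,b)$, or splits as in \eqref{eq:split} at a tent with sides $a',b'$ and height $t\in I$. By \eqref{eq:factor}, the $\gamma$-mass of tents with height in $I$ and right side in $db$ is thus at most $e\,\mu(db)$ times
\[
\lambda_s(b)\int_b^1R_s(a,b)\Lambda_s(da)+\int_{t\in I}\lambda_t(b)R_t(b',b)\int_b^1R_t(a,a')\Lambda_t(da)\;\gamma(dt,da',db').
\]
By Lemma~\ref{lem:R}, the first integral is at most $e$, and
\[
R_t(b',b)\int_b^1R_t(a,a')\Lambda_t(da)\le R_t(b',b)\big(\Lambda_t[b,b']+\Lambda_t[b',a']+e\big)\le C+\Lambda_t[b',a'].
\]
So the mass is at most $C\psi_s(b)\mu(db)$. Integrating over $\{b:X_s(b)\le\eta\}$ gives at most $C\eta$ for each interval.
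\end{proof}

\subsection{The induction step}

Set $k=1000$. We take $K_0$ to be a sufficiently large absolute constant, put $\alpha=50K_0$, and then take $y>0$ sufficiently small depending on $f$. The constants $C$ do not depend on these choices. Put
\[
D=\log(1/y),\quad N_0=\lceil y^{-K_0}\rceil,\quad B=2(N_0^2+1)^{20},\quad \bar f=\sup_{(0,2y]}f .
\]
By (A1), $\bar f\le y^{\alpha-1}$ and $wf(w)\ge\alpha F(w)$ on $(0,w_0]$. In particular
\begin{equation}\label{eq:small}
B\bar f\le y^k .
\end{equation}
For $N\ge N_0$ define
\[
K=u/D,\quad\delta=K^{-1/(20k)},\quad r=y\sqrt\delta,\quad t_0=N^{1/10},\quad\eps=N^{-1/(50k)} .
\]
Our choices ensure that
\[
y^{-2}\le t_0,\quad \frac4{\delta\sqrt{t_0}}\le\eps,\quad 600k^2\eps\le r,\quad\delta^{-k}\le u,\quad3\sqrt\delta\le\frac1{100}.
\]

\begin{proposition}\label{prop:step}
Let $N\ge N_0$ and $\bw\in[y,2y]$. Suppose that
\begin{equation}\label{eq:hyp}
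\pi_m(\bw)\le\tfrac12B(m+1)^{-20}\qquad\text{for }0\le m\le N^2 .
\end{equation}
Then $\pi_m(\bw-4r)\le N^{-90}$ for all $m\ge N$.
\end{proposition}

We assume \eqref{eq:hyp} until the proposition is proved. Words with more than $N^2$ letters have total weight at most $2Ne^{-N}$. So for all $t$, all $w\le\bw$ and $1\le x\le N$,
\begin{equation}\label{eq:tail}
\psi_t(w)\le B,\qquad\sum_{U\in\W_t(0,w),\,|U|\ge x}1\le Bx^{-19}.
\end{equation}

We measure velocities on a local scale. Let
\[
p_t=\sup\{w\le w_0:X_t(w)\le1\},\qquad\omega_t(w)=\min(\max(w,p_t),w_0).
\]
The function $p_t$ is continuous and non-increasing, and $p_t\ge y$ by \eqref{eq:small} and \eqref{eq:tail}. To a tent we attach the quantities
\[
\xi=\frac{a-b}{\omega_t(b)},\quad\chi=\frac{\omega_t(a)}{\omega_t(b)}\le1+\xi,\quad\nu=\frac{\omega_t(b)}{\min(b,w_0)},\quad\Xi=\Big(1+\frac\xi\delta\Big)^{4k}-1 .
\]
The next lemma says that most tents have nearly equal sides.

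\begin{lemma}\label{lem:narrow}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_t(a,b)\le e\,(\omega_t(a)/\omega_t(b))^{-\alpha/e}$ for $b\le a$.
\item $\int\Xi\,\gamma\le10^{-4}u$.
\item $\int\nu^{2k}\gamma\le u$.
\item $\gamma\{t\ge t_0,\ b\le\bw-r\}\le2N^{-1/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $p_t<w\le w_0$, Lemma~\ref{lem:front} gives $\lambda_t(w)f(w)\ge\alpha/(ew)$. Hence $\Lambda_t[b,a]\ge(\alpha/e)\log\chi$, and Lemma~\ref{lem:R} applies.

(ii) The last bound and Lemma~\ref{lem:cycle} give $\int\chi^{16k}\gamma\le4u$. Put
\[
\rho=\int_b^a\frac{dw}{\omega_t(w)},\qquad\rho'=\frac{|[b,a]\cap[w_0,1]|}{w_0}.
\]
Then $\xi\le\chi\rho$ and $\log\chi\le\rho\le1+\log\chi+\rho'$. By \eqref{eq:evol}, tents with $b\le w\le a$ have $\gamma$-mass at most
\[
\log(\lambda_\infty(w)/z)\le1+\log(1+\lambda_\infty(w)f(w))+|\log f(w)|.
\]
Integrate over $[w_0,1]$, using Jensen's inequality, Lemma~\ref{lem:cycle} and (A2). Since $\rho'\le1/w_0$, there is a constant $C_f$ depending only on $f$ such that
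\[
\int(\rho')^j\gamma\le C_f\log u\le D\log K\qquad(1\le j\le16k).
\]
It follows that $\int\xi^{8k}\gamma\le Cu$.

By Lemma~\ref{lem:front}, tents with $X_t(b)\le1/K$ have mass at most $CD$. For any other tent, $X_t(w)>1/K$ throughout $[b,a]$. Once $X_t(w)\ge1/K$ we have $\lambda_t(w)\ge1/(eKF(w))$. So by \eqref{eq:evol}, the other tents with $b\le w\le a$ have mass at most
\[
n(w):=\log\big(1+eK\lambda_\infty(w)F(w)\big).
\]
For $w\le y$ we have $\lambda_\infty(w)F(w)\le1$. On $[y,w_0]$ we use $F(w)\le wf(w)$ and Jensen's inequality. This yields
\[
\int_0^{w_0}\frac{n(w)\,dw}{\max(w,y)}\le\log(1+eK)+D\log\Big(1+\frac{2eKu}D\Big)\le CD\log K .
\]
Since $\min(1,\xi)\le e\min(1,\rho)$, we conclude that $\int\min(1,\xi)\,\gamma\le CD\log K$. Finally $\Xi\le C\delta^{-4k}\min(1,\xi)^{1/2}(1+\xi^{4k})$, so Cauchy--Schwarz gives
\[
\int\Xi\,\gamma\le CK^{1/5}\Big(\frac{\log K}K\Big)^{1/2}u\le10^{-4}u .
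\]

(iii) If $\nu\ge x>1$, then $b\le p_t/x$. Since $\psi_t$ is non-decreasing, $X_t(b)\le F(b)/F(p_t)\le x^{-\alpha}$. By Lemmas~\ref{lem:cycle} and~\ref{lem:front},
\[
\int\nu^{2k}\gamma\le\frac u2+Cu\int_1^\infty x^{2k-1-\alpha}\,dx\le u.
\]

(iv) If $a-b\ge t_0^{-1/2}$, the base is at least $\sqrt{t_0}$. We have $W_t(b,a)\le E_\infty\le\sqrt N$, so by \eqref{eq:tail} these tents have mass at most $\sqrt N\,\bar fB\,N^{-19/20}$. Otherwise $a\le\bw$, and the mass is at most $(B\bar f)^2t_0^{-1/2}$. Now use \eqref{eq:small}.
\end{proof}

\subsection{Lengths of closed words}

Define continuous non-decreasing functions $\kappa_t$ and $M_t$ by $\kappa_0=0$, $M_0=y^{-2}$ and
\[
d\kappa_t=\int(1.2+300\,\Xi)\,\gamma(dt,da,db)-d\log p_t,\qquad dM_t=M_t\,d\kappa_t+\delta\,dt .
\]
By Lemmas~\ref{lem:cycle} and~\ref{lem:narrow},
\begin{equation}\label{eq:clock}
\kappa_\infty\le0.64\,u,\qquad\delta t\le M_t\le(y^{-2}+t)e^{\kappa_t}.
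\end{equation}
The argument depends on the constant $0.64$ being less than $1$, which comes from the parity bound $\int\gamma\le u/2$.

\begin{lemma}\label{lem:length}
For all $t$ and all $w\in[0,1]$,
\[
\E_{t,w}\Big(1+\frac{|U|}{\omega_t(w)M_t}\Big)^{2k}\le1.01 .
\]
\end{lemma}

\begin{proof}
Put $G(x)=(1+x)^{2k}-1$, $\vartheta=1/100$, $\sigma_t(w)=\omega_t(w)M_t$ and $m_t(w)=\E_{t,w}G(|U|/\sigma_t(w))$. Then $m_0\le\vartheta/2$. The functions $t\mapsto m_t(w)$ are equicontinuous, because the weight has all moments and collision times have no atoms. Consider times up to the first at which $\sup_wm_t(w)=\vartheta$, and fix $w$.

A word enters $\W_t(0,w)$ at time $t$ in the form \eqref{eq:split}. By Lemma~\ref{lem:cut}, write $U'=U_0U_1$ with $U_0\in\Q_t(b)$ and $U_1\in\W_t(b,a)$, and move $U_0$ in front of $U''$. This gives a word of $A:=\W^b_t(w)$ and preserves the total length. With $\sigma=\sigma_t(w)$ held fixed, the increment of $m=m_t(w)$ is therefore $\int J\,\gamma$, where
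\[
J=\E\big[G((L+\ell)/\sigma);A\big]-Rm,\qquad R=R_t(b,w)=\P(A).
\]
Here $L$ is the length under $\P_{t,w}$, and $\ell=g+|U_1|$ is independent of $(L,A)$. The length $|U_1|$ is stochastically dominated by the length under $\P_{t,a}$. Since $g/\sigma_t(b)\le\xi/\delta$,
\[
\E\,G(\ell/\sigma_t(b))\le(1+\xi/\delta)^{2k}(1+\chi^{2k}\vartheta)-1\le\vartheta+2\Xi .
\]

Let $x=\omega_t(b)/\omega_t(w)$. If $x^{2k}\le1.05$, the inequality $G(p+q)\le G(p)+G(q)+G(p)G(q)$ gives
\[
J\le(1-R)m+1.05\,(R+m)(\vartheta+2\Xi)\le1.1\,\vartheta+3\Xi .
\]
If $x^{2k}>1.05$, then $xR^{1/(2k)}\le1/100$ by Lemma~\ref{lem:narrow}(i). Expand $(1+L/\sigma+\ell/\sigma)^{2k}$ in powers of $\ell$. H\"older's inequality gives $\E[(1+L/\sigma)^{2k-i};A]\le(1+m)R^{i/(2k)}$, so
\[
J\le m+(1+m)\,\E\,G\big(xR^{1/(2k)}\ell/\sigma_t(b)\big)\le1.1\,\vartheta+3\Xi .
\]

We have $d\log\sigma\ge\int(1.2+300\,\Xi)\gamma$ and $qG'(q)\ge G(q)$ for $q\ge0$. Letting $\sigma$ vary, we obtain
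\[
dm\le\int(1.1\,\vartheta+3\Xi)\,\gamma-m\,d\log\sigma\le(\vartheta-m)\,d\log\sigma .
\]
Thus $(\vartheta-m)\sigma$ is non-decreasing, and $\vartheta-m_t(w)\ge\vartheta/(2M_t)$ uniformly in $w$. The supremum therefore never reaches $\vartheta$.
\end{proof}

For walls slightly to the left of $\bw$, we now prove a much stronger bound.

\begin{lemma}\label{lem:wall}
We have $\sum_{U\in\W_N(0,\bw-3r)}|U|^k\le N^{0.8k}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a discounted potential.} Let
\[
\beta(x)=\min\big(w_0,\ x+2y\min(1,x/r)\big).
\]
This function is non-decreasing and subadditive. It satisfies $\beta(x)\le3x/\sqrt\delta$, $\beta(\eps)\ge\eps$ and $\beta(r)\ge y$. For $U\in\W_t(0,w)$ put
\[
\Pi_{t,w}(U)=\big(|U|+M_t\,\beta(Y_{t,w}(U)-w)\big)^k .
\]
Lemma~\ref{lem:length} gives
\begin{equation}\label{eq:Pi}
\E_{t,w}\Pi_{t,w}^2\le2M_t^{2k},\qquad\E_{t,w}\Pi_{t,w}\le2M_t^k .
\end{equation}
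To a tent attach the number
\[
\varrho=\nu^{2k}+1+\Xi+\Big(\frac4{\eps\delta}\Big)^k\mathbf 1\{b\le\bw-r\}.
\]
By Lemma~\ref{lem:narrow}, $\int_{t\ge t_0}\varrho\,\gamma\le2u$. For $t_0\le t\le N$ define
\[
S_t=\int_{[t_0,t]}(4\varrho+1)\,\gamma,\qquad\zeta_t=\exp\big(-k\kappa_t-3k\sqrt\delta\log t-S_t\big).
\]
Let $L$ be constant and let $x_t\le L/t$ be non-increasing. Then $\delta\beta(x_t)\le3\sqrt\delta\,L/t$, so the equation for $M_t$ shows that
\begin{equation}\label{eq:mono}
e^{S_t}\zeta_t\,\big(L+M_t\beta(x_t)\big)^k\quad\text{is non-increasing in }t.
\end{equation}
In particular this applies to $\Pi_{t,w}(U)$ for a fixed word $U$.

Let $\tau(U)$ be the maximum of $t_0$ and the last collision time of $U$, and set
\[
\G(w)=\sum_{U\in\W_N(0,w)}\zeta_{\tau(U)}\,\Pi_{\tau(U),w}(U).
\]
Applying \eqref{eq:mono} to each word gives
\begin{equation}\label{eq:quarter}
\int_{t_0\le t\le N}\varrho\,\zeta_t\sum_{U\in\W_t(0,w)}\Pi_{t,w}(U)\;\gamma(dt,da,db)\le\tfrac14\G(w).
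\end{equation}
By \eqref{eq:Pi}, the words closed at $t_0$ contribute at most $\Gamma:=N\zeta_{t_0}M_{t_0}^k$ to $\G(w)$. Since $M_N\le N^2$, we also have the crude bound $\G\le N^{3k}\Gamma$.

Fix $w\le\bw-2r$. Every other word counted in $\G(w)$ has the form $U=U'aVbU''$ of \eqref{eq:split}, with a tent of height $t\in[t_0,N]$. Write $Y'=Y_{t,a}(U')$ and $Y''=Y_{t,w}(U'')$, and note that $Y''\ge b$. A cut of $U$ cannot separate $a$ from $b$. If it lies in $U'$, its line stays to the left of particle $a$ until time $t$. Hence
\[
Y_{t,w}(U)\le\max(Y',Y'').
\]

\emph{Step 2: tents with $b\ge w+\eps$.} For $U_0\in\Q_t(b)$, let $P=U_0U''\in\W_t(0,w)$. By \eqref{eq:prefix}, $\Pi_{t,w}(P)^{1/k}\ge M_t\beta(b-w)$ and
\[
\Pi_{t,w}(U)^{1/k}\le\Pi_{t,w}(P)^{1/k}+|U'|+g+M_t\big(\beta(Y'-w)-\beta(b-w)\big).
\]
Therefore
\[
\Pi_{t,w}(U)\le Z^k\,\Pi_{t,w}(P),\qquad Z=\frac{\beta(Y'-w)+(g+|U'|)/M_t}{\beta(b-w)} .
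\]
Average over $U_0$ and use $\psi_t(a)\T/Q_t(b)=\gamma$. These words then contribute at most the part of \eqref{eq:quarter} with $b\ge w+\eps$, provided that $\E_{t,a}Z^k\le\varrho$. We now check this.

Suppose $b\ge w+r$. Then $\beta(b-w)=\min(w_0,b+2y-w)$, and similarly for $Y'$. Since $w\le2y$, we get $\beta(b-w)\ge\min(w_0,b)$ and
\[
\frac{\beta(Y'-w)}{\beta(b-w)}\le\frac{\min(w_0,Y')}{\min(w_0,b)}.
\]
It follows that
\[
Z\le\nu\,\chi\Big(1+\frac\xi\delta\Big)\frac{\omega_t(Y')}{\omega_t(a)}\Big(1+\frac{|U'|}{\omega_t(a)M_t}\Big).
\]
By Lemma~\ref{lem:narrow}(i), $\omega_t(Y')/\omega_t(a)$ exceeds $x\ge1$ with probability at most $ex^{-\alpha/e}$, so its $2k$-th moment is at most $2$. Cauchy--Schwarz and Lemma~\ref{lem:length} now give
\[
\E_{t,a}Z^k\le2\nu^k(1+\xi/\delta)^{2k}\le\nu^{2k}+1+\Xi .
\]
If instead $w+\eps\le b<w+r$, then $b\le\bw-r$ and $Z\le2(\eps\delta)^{-1}(1+|U'|/M_t)$. Lemma~\ref{lem:length} again gives $\E_{t,a}Z^k\le\varrho$.

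\emph{Step 3: tents with $b<w+\eps$.} Since $Y'-w\le(Y'-a)+(a-b)+(Y''-w)$, subadditivity gives
\[
\Pi_{t,w}(U)\le3^k\big(\Pi_{t,w}(U'')+\Pi_{t,a}(U')+\Pi^\triangle_t\big),\qquad\Pi^\triangle_t=\big(g+M_t\beta(a-b)\big)^k .
\]
The first term is handled as in Step 2, with $Z=3$, and is covered by the part of \eqref{eq:quarter} with $b<w+\eps$. In the other two terms, summing over $U''$ costs a factor at most $B$.

Consider the second term when $a-b<\eps$. By \eqref{eq:mono}, $\zeta_t\sum_{U'}\Pi_{t,a}(U')\le\G(a)$, and summing over $V$ costs another factor $B$. By \eqref{eq:small}, the contribution is at most $C\int_0^{w+2\eps}\G(a)\,da$.

When $a-b\ge\eps$, we claim that
\begin{equation}\label{eq:left}
\sum_{U'}\Pi_{t,a}(U')\le2y^{-k}\,\tilde\psi_t(a)\,\Pi^\triangle_t,\qquad\tilde\psi_t(a):=\psi_t(a)+B\mathbf 1\{a\le\bw\}.
\end{equation}
If $a-b\ge r$, this follows from \eqref{eq:Pi} and $\Pi_t^\triangle\ge(yM_t)^k$. Otherwise $a\le\bw$ and $\Pi_t^\triangle\ge(\eps M_t)^k$. A word with $|U'|\le\sqrt{t_0}$ has $\Pi_{t,a}(U')^{1/k}\le4M_t/(\delta\sqrt{t_0})\le\eps M_t$. By Cauchy--Schwarz, \eqref{eq:tail} and \eqref{eq:Pi}, the longer words contribute at most
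\[
(BN^{-19/20})^{1/2}(2BM_t^{2k})^{1/2}\le B(\eps M_t)^k.
\]
This proves \eqref{eq:left}.

It remains to bound $\sum_V\tilde\psi_t(a)\zeta_t\Pi^\triangle_t$ for fixed $a$ and $b$, where $t=|V|/(a-b)\in[t_0,N]$. We do so by regarding particle $b$ as a new wall. Put $s=\tau(V)\le t$. By \eqref{eq:mono}, $\zeta_t\Pi^\triangle_t\le\zeta_s\Pi^\triangle_sE_s/E_t$. By \eqref{eq:factor} and \eqref{eq:evol},
\[
\tilde\psi_t(a)\frac{E_s}{E_t}\le\tilde\psi_s(a)\le\tilde\lambda(a)Q_s(a),\qquad\tilde\lambda(a):=\lambda_\infty(a)+B\mathbf 1\{a\le\bw\}.
\]
For $U_0\in\Q_s(a)$, the word $U_0V$ belongs to $\W_s(0,b)$. It has $\tau(U_0V)=s$, and $\Pi_{s,b}(U_0V)\ge\Pi_s^\triangle$ by \eqref{eq:prefix}. Its first $a$-cut recovers $U_0$ and $V$. Hence
\[
\sum_V\tilde\psi_t(a)\zeta_t\Pi^\triangle_t\le\tilde\lambda(a)\,\G(b).
\]
Lemma~\ref{lem:cycle} gives $\int\tilde\lambda\,d\mu\le3u$. So the third term and the rest of the second contribute at most $Cy^{-k}B\bar f\,u\int_0^{w+\eps}\G(b)\,db$.

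\emph{Step 4: closing the inequality.} Collecting the terms and using \eqref{eq:small},
\[
\G(w)\le2\Gamma+Cu\int_0^{w+2\eps}\G(b)\,db\qquad(w\le\bw-2r).
\]
Let $H(w)=\sup_{w'\le w}\G(w')$. Gr\"onwall's inequality on $[0,w]\subseteq[0,2y]$ gives
\[
H(w)\le N^{2Cy}\big(2\Gamma+2Cu\eps H(w+2\eps)\big)\le2N\Gamma+\eps^{1/2}H(w+2\eps),
\]
because $y$ is small and $N$ is large. Iterate this $300k^2$ times starting from $w=\bw-3r$, and finish with the crude bound on $\G$. We obtain $\G(\bw-3r)\le5N\Gamma$.

Since $\zeta$ is non-increasing and $S_N\le9u$, \eqref{eq:clock} gives
\[
\sum_{U\in\W_N(0,\bw-3r)}|U|^k\le\frac{5N\Gamma}{\zeta_N}\le5N^{11}(2t_0)^k\,e^{k\kappa_N}N^{3k\sqrt\delta}\le5\cdot2^kN^{11+0.75k}\le N^{0.8k}.\qedhere
\]
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $w=\bw-4r$ and $m\ge N$, and suppose that a word with $m$ letters never touches its right wall of slope $w$. Delete all but its last $N$ letters. Velocities are at most $1$, so the two systems agree to the right of the line $x=m-N+s$. The shortened word therefore avoids the wall up to time $N$.

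List its particles alive at time $N$ from right to left. Stop at the first one with velocity greater than $w+r$, or at the left end of the word. Let $j$ be the number of particles listed before stopping. These particles separate $j+1$ words, all belonging to $\W_N(0,w+r)$. The lengths of these words add up to at most $N+1$, so probabilities are at most $e^2$ times the corresponding weights. The lengths also add up to at least $rN$, since the particle at which we stop, if any, has not reached the wall.

By \eqref{eq:small} and \eqref{eq:tail}, one such word together with one listed particle has weight at most $2yB\bar f\le1/2$. Put $j_0=\lceil200u\rceil$. The probability that $j\ge j_0$ is at most $e^22^{-j_0}\le e^2N^{-100}$.

If $j<j_0$, one of the words has length at least $rN/j_0\ge N^{0.9}$. By Lemma~\ref{lem:wall} and Markov's inequality, words of $\W_N(0,w+r)$ that are this long have weight at most $N^{-100}$. This case therefore has probability at most $e^2\sum_j(j+1)2^{-j}N^{-100}$. The two bounds add up to less than $N^{-90}$.
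\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_j=N_0^{2^j}$, and let $r_j$ be the value of $r$ for $N=N_j$. Then $r_j\le y\,(2^jK_0)^{-1/(40k)}$, so $4\sum_jr_j\le y$. Put $\bw_0=2y$ and $\bw_{j+1}=\bw_j-4r_j\ge y$.

By the choice of $B$, hypothesis \eqref{eq:hyp} holds for $(\bw_0,N_0)$. Suppose it holds for $(\bw_j,N_j)$. Then the required bound on $\pi_m(\bw_{j+1})$ holds for $m\le N_j^2$ by monotonicity in the slope. For $N_j^2<m\le N_j^4$, Proposition~\ref{prop:step} gives
\[
\pi_m(\bw_{j+1})\le N_j^{-90}\le(m+1)^{-20}.
\]
So \eqref{eq:hyp} holds for $(\bw_{j+1},N_{j+1})$. By induction, $\pi_m(y)\le B(m+1)^{-20}$ for every $m$.

Let $v<v_+$ be the speed corresponding to $w=y$. The expected number of potential survivors faster than $v$ is at most $\sum_m\pi_m(y)<\infty$. By (M1), $\theta(v)>0$. Since $\theta$ is non-decreasing and $F(y)>0$, the first bullet survives with positive probability.
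\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Apply the bound on $\pi_m$ to the density $f(1-w)$, and reflect space. This gives a speed $v>v_-$ such that bullet $0$, with any speed at most $v$, survives among bullets $0,\dots,m$ with probability $O(m^{-20})$. By (M2) and Fatou's lemma, the probability that bullet $0$ survives and has speed at most $v$ is zero. Every subinterval of $(v_-,v)$ has positive probability and $\theta$ is non-decreasing, so $v_c\ge v>v_-$. The inequality $v_c<v_+$ is Theorem~\ref{thm:main}.
\end{proof}

\end{document}
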